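\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Conditions for Cohesiveness]{Sharp Conditions for Spatial Cohesiveness of Second-Order Self-Propelled Swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much friction is needed to keep together a swarm of $n$ self-propelled agents governed by $\ddot r_k=-p_k(|\dot r_k|)\dot r_k-\sum_l a_{k,l}r_l$, $r_k\in\R^d$. Medynets and Popovici proved ultimate boundedness when $A=\{a_{k,l}\}$ is symmetric positive semidefinite and $p_k(z)z\to\infty$. We show that it suffices for $p_k$ to be eventually positive with $\int^\infty p_k(z)z^{2n/(2n-1)}\,dz=\infty$. Among monotone friction laws at high speed, this condition is also necessary for every such swarm of $n$ agents to be ultimately bounded.

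We then drop the symmetry and consider arbitrary directed networks in which the weights of each agent add up to at most $D$. The swarm is ultimately bounded if $\liminf (p_k(z)z)'>\sqrt{2D}$. If $\liminf (p_k(z)z)'>2\sqrt D$, it obeys explicit bounds that depend neither on $n$ nor on the network. Both constants are optimal. In the parabolic potential model, for any number of agents, the speeds are asymptotically at most $2$ and the distances to the center of mass at most $6$.
\end{abstract}

\maketitle

\section{Introduction}

Flocks, schools, and teams of robots are made of agents that draw energy from their surroundings and attract one another. Before asking which patterns such a group forms, one needs to know that it stays together and that its speeds remain under control. A standard test case is the \emph{parabolic potential model}
\begin{equation}\label{eqParabolic}
\ddot r_k=(1-|\dot r_k|^2)\dot r_k-(r_k-\bar r),\qquad \bar r=\frac1n\sum_l r_l,
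\end{equation}
whose rotating and translating states are analyzed in \cite{KMP,Popovici}. It belongs to the family
\begin{equation}\label{eqGeneral}
\ddot r_k=-p_k(|\dot r_k|)\dot r_k-\sum_{l=1}^n a_{k,l}r_l,\qquad r_k\in\R^d,\quad k=1,\ldots,n,
\end{equation}
with continuously differentiable $p_k:[0,\infty)\to\R$. An agent propels itself at the speeds where $p_k<0$ and brakes where $p_k>0$. We call \eqref{eqGeneral} \emph{ultimately bounded} if there is a constant $C$ such that, along every solution, the velocities, the accelerations, and the distance from $r=(r_1,\ldots,r_n)$ to the kernel of $A=\{a_{k,l}\}$ are at most $C$ for all large $t$.

The closest earlier result is due to Medynets and Popovici \cite[Theorem 2.1]{MP}. Working with the associated Li\'enard system, they proved that \eqref{eqGeneral} is ultimately bounded if $A$ is symmetric positive semidefinite and $p_k(z)z\to\infty$. Their constants depend on $n$, even for \eqref{eqParabolic}, and we know of no later improvement. This leaves three questions. What is the weakest admissible friction? Is symmetry needed? Can the bounds be made independent of $n$?

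The goal of this paper is to answer these questions. For symmetric coupling, the braking force $p_k(z)z$ need not grow, and may even tend to zero. The correct condition is that $p_k$ be eventually positive with
\begin{equation}\label{eqIntro}
\int^\infty p_k(z)\,z^{\frac{2n}{2n-1}}\,dz=\infty .
\end{equation}
For power laws $p_k(z)=z^{-s}$ at high speed, the range $s<1$ of \cite{MP} becomes $s\le 2+\frac1{2n-1}$, and this is the whole range. The exponent has a simple origin. In a frictionless motion of amplitude $R$, the velocity of one agent can have a zero of order $2n-1$. That agent then moves slowly, and gains energy, for a time of order $R^{-1/(2n-1)}$.

Several related lines of work should be mentioned. Ultimate energy bounds for second-order equations with coercive nonlinear damping and a self-adjoint restoring force are studied in \cite{Haraux}. For linear agents on directed graphs, stability is decided by the complex spectrum of the Laplacian \cite{YCC}, and damping thresholds independent of $n$ for ring digraphs are given in \cite{PC}. These spectral methods do not cover self-propulsion.

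We borrow several ideas. Lemma \ref{lemTuran} is an elementary form of Tur\'an's inequality, see \cite{Nazarov}. Constructing unbounded solutions from an expansion of a return map at infinity is familiar for resonant oscillators, see \cite{BDP}. The Lyapunov function in Theorem \ref{thmDirected} is modeled on the mixed potential of Brayton and Moser \cite{BM}. Theorem \ref{thmUniform} combines invariant regions \cite{CCS} with the change of variables that makes overdamped chains order-preserving \cite{BMK}. Here the system is vector-valued and is not overdamped at low speeds.

In Theorem \ref{thmMain} we prove that \eqref{eqIntro} is sufficient, and we also allow bounded additional forces. Corollary \ref{corLienard} gives the resulting strengthening of \cite[Theorem 2.1]{MP}. Theorem \ref{thmSharp} and Corollary \ref{corIff} establish the converse. Theorem \ref{thmDirected} treats directed networks, Theorem \ref{thmUniform} gives bounds independent of $n$, and Proposition \ref{propOptimal} shows that the constants in both are optimal. Corollary \ref{corParabolic} specializes to \eqref{eqParabolic}.

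\section{Symmetric Coupling}\label{secSym}

Throughout, $F_k(x)=p_k(|x|)x$ for $x\in\R^d$, and $f_k(s)=p_k(|s|)s$ for $s\in\R$. An $n\times n$ matrix acts on $(\R^d)^n$ through the agent index. We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The letter $C$ denotes constants that may change from line to line.

In this section $A$ is symmetric positive semidefinite and $Q$ is the orthogonal projection onto its kernel. Fix an integer $m\ge1$ such that the set $\{\pm\sqrt\lambda:\lambda\in\mathrm{Sp}(A)\}$ has at most $m+1$ elements. The choice $m=2n-1$ is always allowed, and for the coupling in \eqref{eqParabolic} one can take $m=2$. Consider the system
\begin{equation}\label{eqForced}
\ddot r_k=-F_k(\dot r_k)-\sum_l a_{k,l}r_l+c_k(t),\qquad |c_k(t)|\le\beta_k ,
\end{equation}
where the functions $c_k$ are continuous.

\begin{theorem}\label{thmMain}
Assume that each agent satisfies one of the following conditions:
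\begin{enumerate}
\item[(a)] $\beta_k=0$, $p_k(z)>0$ for all large $z$, and $\int^\infty p_k(z)z^{1+1/m}\,dz=\infty$;
\item[(b)] $\liminf_{z\to\infty}p_k(z)z>\beta_k$.
\end{enumerate}
Then there is a constant $C$, depending only on $A$, $d$, $\{p_k\}$, and $\{\beta_k\}$, such that every solution of \eqref{eqForced} exists for all $t\ge0$ and satisfies
$$|\dot r_k(t)|\le C,\qquad |\ddot r_k(t)|\le C,\qquad |r_k(t)-(Qr(t))_k|\le C$$
for all large $t$.
\end{theorem}

Put $\phi_k(z)=p_k(z)z-\beta_k$. In both cases $\int^\infty\phi_k(z)z^{1/m}dz=\infty$, and there are $z_0\ge1$ and $0<\kappa\le1$ such that $g=F_k(x)-c$, with $|c|\le\beta_k$, satisfies
\begin{equation}\label{eqAngle}
g\cdot x\ \ge\ \phi_k(|x|)|x|\ \ge\ \kappa|g||x|>0\qquad\text{whenever }|x|\ge z_0 .
\end{equation}

Set $x=\dot r$, $g_k=F_k(x_k)-c_k$, and $\xi=(x,A^{1/2}r)$. The state $\xi$ lies in the space $\mathcal H=(\R^d)^n\times\mathrm{Ran}\,A^{1/2}$ and solves
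\begin{equation}\label{eqXi}
\dot\xi=L\xi-(g,0),\qquad L(x,w)=(-A^{1/2}w,\,A^{1/2}x).
\end{equation}
We write $[\xi]_k=x_k$. The operator $L$ is skew-symmetric and has at most $m+1$ distinct eigenvalues. Hence all the functions $t\mapsto[e^{tL}\xi]_k$ solve one scalar monic linear equation of order $m+1$ with constant coefficients. Let $\mathcal X$ be the space of $\R^d$-valued solutions of that equation.

\begin{lemma}\label{lemTuran}
There is $C_0$ such that for all $\ell\in\mathcal X$ and all nondegenerate intervals $J_0\subset J\subset[0,1]$,
$$\max_J|\ell|+|J|\max_J|\dot\ell|\le C_0\left(\frac{|J|}{|J_0|}\right)^m\max_{J_0}|\ell| .$$
Moreover, if $0<Z<\max_{[0,1]}|\ell|$, then $\{t\in[0,1]:|\ell(t)|\le Z\}$ has at most $C_0$ components.
\end{lemma}

\begin{proof}
Rescaling $J$ to unit length produces a monic equation whose coefficients lie in a fixed compact set. By compactness, $\max_J|\ell|$ is comparable to $\sum_{j=0}^m|J|^j|\ell^{(j)}(t)|$, uniformly in $J$ and in $t\in J$. Applying this to both $J_0$ and $J$ gives the inequality. The function $|\ell|^2-Z^2$ is a nonzero solution of another fixed linear equation with constant coefficients. By Rolle's theorem, such solutions have a uniformly bounded number of zeros in $[0,1]$.
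\end{proof}

The next lemma says that an agent with a large amplitude loses more energy at high speeds than it gains at low speeds, even when the work is measured against a slightly wrong velocity $\hat x$.

\begin{lemma}\label{lemPassage}
For every $B\ge1$ there are $a_0$ and a positive nonincreasing function $\delta$ on $[a_0,\infty)$ with the following property. Let $\ell\in\mathcal X$, let $x$ be $C^1$, let $\hat x$ and $c$ be continuous with $|c|\le\beta_k$, and put $g=F_k(x)-c$. Suppose that on $[0,1]$
$$|x-\ell|\le B,\qquad|\dot x-\dot\ell|\le B+|g|,\qquad|\hat x-x|\le B .$$
If $a=\max_{[0,1]}|\ell|\ge a_0$, then $\int_0^1g\cdot\hat x\,dt\ge\delta(a)$.
\end{lemma}

\begin{proof}
It is enough to treat one $k$. Set $Z=\max\{z_0,2B/\kappa\}$ and
$$\sigma=|\{t\in[0,1]:|x|<Z\}|,\qquad I=\int_{\{|x|\ge Z\}}\phi_k(|x|)|x|\,dt .$$
By \eqref{eqAngle}, $g\cdot\hat x\ge\frac12g\cdot x$ where $|x|\ge Z$. Elsewhere $g\cdot\hat x\ge-C_1$, with $C_1=C_1(B)$. Thus
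\begin{equation}\label{eqBalance}
\int_0^1g\cdot\hat x\,dt\ge I/2-C_1\sigma .
\end{equation}
Let $a>Z+B$. If $\sigma>0$, then $\{|\ell|\le Z+B\}$ has a component $J_0$ with $|J_0|\ge\sigma/C_0$, and Lemma \ref{lemTuran} gives $\sigma\le Ca^{-1/m}$. So for large $a$ we have $\sigma\le1/2$, and therefore
$$I\ge4\delta(a),\qquad\text{where }\ \delta(a)=\tfrac18\min\{\phi_k(z)z:Z\le z\le a+B\}.$$
By \eqref{eqBalance}, it remains to show that $I\ge4C_1\sigma$ when $\sigma>0$ and $a$ is large.

Let $Z'>2Z$, to be chosen below, and let $a>Z'+B$. We have $|x|\le2Z$ on $J_0$, and $|x|$ reaches $Z'$ somewhere in $[0,1]$. Assume that this happens to the right of $J_0$; the other case is symmetric. For $2Z<z\le Z'$, let $t_z$ be the first time after $J_0$ at which $|x|=z$, and let $J_z$ be the interval from the left end of $J_0$ to $t_z$. Then $z/2\le\max_{J_z}|\ell|\le2z$. Lemma \ref{lemTuran} for the pair $J_0\subset J_z$ gives $|J_z|\ge\sigma z^{1/m}/C$. The same lemma for the pair $J_z\subset J_z$ then gives
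$$|\dot\ell(t_z)|\le C_2\,z^{1-1/m}/\sigma ,$$
where $C_2$ does not depend on $Z'$.

Choose $Z'$ so that $\int_{2Z}^{Z'}\phi_k(z)z^{1/m}dz\ge8C_1C_2$. The quantity $B+|g(t_z)|$ is bounded in terms of $Z'$, so it is at most $C_2/\sigma$ once $a$ is large. Then $|\dot x(t_z)|\le2C_2z^{1-1/m}/\sigma$.

Let $M(t)$ be the running maximum of $|x|$, started at the left end of $J_0$. It is Lipschitz. At almost every $t$ with $2Z<M(t)<Z'$, either $\dot M(t)=0$, or $t=t_{M(t)}$ and $\dot M(t)\le|\dot x(t)|$. Consequently,
$$8C_1C_2\le\int_{\{2Z<M<Z'\}}\phi_k(M)M^{1/m}\dot M\,dt\le\frac{2C_2}{\sigma}\,I ,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
(I) By \eqref{eqAngle},
\begin{equation}\label{eqEnergy}
\frac{d}{dt}|\xi|^2=-2\sum_kg_k\cdot x_k\le C-2\kappa\sum_k|g_k| ,
\end{equation}
so solutions exist for all $t\ge0$. It suffices to bound $|\xi|$ ultimately.

The energy $|\xi|^2$ need not decrease, because slow agents may gain more than fast agents lose. We therefore discard the part of the energy that the slow agents can see. Put $\|\xi\|_k=\max_{0\le t\le1}|[e^{tL}\xi]_k|$. For $S\subset\{1,\ldots,n\}$, let
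$$N_S=\{\xi\in\mathcal H:\|\xi\|_k=0\text{ for all }k\in S\},$$
and let $\Pi_S$ be the orthogonal projection onto $N_S^\perp$. By analyticity $N_S$ is $L$-invariant, so $\Pi_S$ commutes with $L$. Clearly $\Pi_\emptyset=0$. Also $\Pi_{\{1,\ldots,n\}}$ is the identity, since a free motion with $x\equiv0$ has $A^{1/2}w=0$ and hence $w=0$. Equivalence of norms on $N_S^\perp$ gives a constant $C_*$ such that, for nonempty $S$,
\begin{equation}\label{eqNorms}
\max_{k\in S}\|\xi\|_k\le|\Pi_S\xi|\le C_*\max_{k\in S}\|\xi\|_k .
\end{equation}
Given constants $0=K_0<K_1<\cdots<K_n$, which we choose inductively below, define
$$V(\xi)=\max_S\left\{|\xi|^2-|\Pi_S\xi|^2+K_{\#S}\right\}.$$
Then $\max\{|\xi|^2,K_n\}\le V(\xi)\le|\xi|^2+K_n$.

\medskip
(II) Consider a solution on a unit time interval, which we label $[0,1]$. Let $S$ attain the maximum for $\xi(1)$, and put $j=\#S$. If $j=n$, then $V(\xi(1))=K_n$. Suppose that $j<n$. Comparing $S$ with $\emptyset$ and with $S\cup\{k\}$, we obtain
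\begin{equation}\label{eqGap}
|\Pi_S\xi(1)|^2\le K_j,\qquad|\Pi_{S\cup\{k\}}\xi(1)|^2\ge K_{j+1}-K_j\quad(k\notin S).
\end{equation}
If $|\xi(1)|^2\le|\xi(0)|^2-K_j-1$, then $V(\xi(1))\le|\xi(1)|^2+K_j\le V(\xi(0))-1$.

Otherwise, \eqref{eqEnergy} gives $\int_0^1|g|\,dt\le B_0$, with $B_0$ depending only on $K_j$ and the system. Put $\eta=e^{-L}\xi(1)$. By \eqref{eqXi}, $|\xi(t)-e^{tL}\eta|\le B_0$ on $[0,1]$, and so $|\Pi_S\xi(t)|\le\sqrt{K_j}+B_0$. It follows that the functions
$$x_k,\qquad\ell_k=[e^{tL}\eta]_k,\qquad\hat x_k=[\xi-\Pi_S\xi]_k$$
satisfy the three inequalities of Lemma \ref{lemPassage} with $B=1+\sqrt{K_j}+(1+\|L\|)B_0$. We now choose
$$K_{j+1}>K_j+C_*^2\max\{K_j,a_0(B)^2\}.$$
Then \eqref{eqNorms} and \eqref{eqGap} force $\|\eta\|_k\ge a_0(B)$ for every $k\notin S$. For $k\in S$ we have $\hat x_k=0$. Since $\Pi_S$ commutes with $L$, Lemma \ref{lemPassage} yields
$$\Big[\,|\xi|^2-|\Pi_S\xi|^2\,\Big]_{t=0}^{t=1}=-2\sum_{k\notin S}\int_0^1g_k\cdot\hat x_k\,dt\le-2\delta(|\xi(1)|).$$
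Adding $K_j$, we conclude that $V(\xi(1))\le V(\xi(0))-2\delta(|\xi(1)|)$.

\medskip
(III) By \eqref{eqEnergy}, $|\xi(1)|^2\le V(\xi(0))+C$. Thus, over each unit of time, $V$ either ends at its minimum value $K_n$ or drops by an amount that is bounded below on every sublevel set of $V$. Apply this to the sequences $V(\xi(t+i))$, $i=0,1,\ldots$, with $t\in[0,1]$. They all reach $K_n$ within a common number of steps and stay there. Hence $|\xi(t)|^2\le K_n$ for all large $t$.
\end{proof}

\begin{corollary}\label{corLienard}
Consider the Li\'enard system $\dot x_k=y_k$, $\dot y_k=-\nabla F_k(x_k)y_k-\sum_la_{k,l}x_l$ on a nonempty invariant manifold $Q(y+F(x))=E$. If each agent satisfies (a) or (b) with $\beta_k=|E_k|$, then $x$ and $y$ are ultimately bounded on this manifold.
\end{corollary}

\begin{proof}
The vector $y+F(x)-E$ lies in the range of $A$. Write its initial value as $-Ar(0)$ and put $r(t)=r(0)+\int_0^tx$. Then $y+F(x)+Ar$ is constant, so $r$ solves \eqref{eqForced} with $c_k=E_k$.
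\end{proof}

\begin{remark}
If $p_k(z)z\to\infty$, then (b) holds for every $\beta_k$, and we recover \cite[Theorem 2.1]{MP}. The forces $c_k$ may be bounded continuous functions of the state, evaluated along the solution. So Theorem \ref{thmMain} also covers linear attraction combined with bounded repulsion, and the case $A=0$ covers the bounded couplings of \cite[Theorem 3.1]{MP}. Equality cannot be allowed in (b): a single uncoupled agent with $p(z)z=\beta$ for large $z$, under a constant force of size $\beta$, can travel at any large speed.
\end{remark}

\section{Necessity of the Integral Condition}\label{secSharp}

In this section $m=2n-1$.

\begin{theorem}\label{thmSharp}
For every $n\ge1$ there is a symmetric positive definite $n\times n$ matrix $A$ with the following property. Let $p^0\in C^1[0,\infty)$ satisfy $|p^0|\le\psi$, where $\psi>0$ is nonincreasing and $\int^\infty\psi(z)z^{1+1/m}dz<\infty$. Then there is $p\in C^1[0,\infty)$, equal to $p^0$ on $[1,\infty)$, such that System \eqref{eqGeneral} with $p_1=\cdots=p_n=p$ has, in every dimension $d$, a solution with
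$$|\dot r(t)|^2+r(t)\cdot Ar(t)\ge c\,t^{2m/(2m+1)}\qquad(t\ge0)$$
for some $c>0$.
\end{theorem}

\begin{proof}
Motion along a fixed line is invariant, so we may take $d=1$. We work with the time-reversed system
\begin{equation}\label{eqReversed}
\ddot r_k=-H(\dot r_k)-\sum_la_{k,l}r_l,\qquad H(v)=-p(|v|)v .
\end{equation}
We will find an unbounded region in which its solutions are trapped and slowly lose energy.

\medskip
(I) \emph{The matrix.} Let $A=O\,\mathrm{diag}(1^2,3^2,\ldots,m^2)\,O^T$, where $O=\{o_{k,j}\}$ is orthogonal and its first row has no zero entries. The free flow $U(t)=e^{tL}$ on $\mathcal H=\R^{2n}$ satisfies $U(\pi)=-\mathrm{Id}$. The map $\xi\mapsto[U(\cdot)\xi]_1$ is an isomorphism onto the span of $\cos jt$ and $\sin jt$, $j=1,3,\ldots,m$. This is also the span of the functions $\cos^{m-i}t\,\sin^it$, $0\le i\le m$. Applying Gram--Schmidt in the order $i=m,\ldots,0$, we get an orthonormal basis $b_0,\ldots,b_m$ of $\mathcal H$ such that
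$$\varphi_i(t):=[U(t)b_i]_1=\kappa_it^i+O(t^{i+1}),\qquad\kappa_i>0,\qquad\varphi_m(t)=\kappa_m\sin^mt .$$
Since $\dot\varphi_m$ vanishes to order exactly $m-1$ at $0$, we have $\langle Lb_m,b_{m-1}\rangle\ne0$.

We choose $O$ so that $[U(t)b_m]_k$ has only simple zeros for $k\ge2$. Write $\sin^mt=\sum_js_j\sin(2j-1)t$, where $s_n\ne0$. Then
$$[U(t)b_m]_k=\kappa_m\sum_j\frac{o_{k,j}}{o_{1,j}}\,s_j\sin(2j-1)t .$$
For $n\ge2$, start from an orthogonal matrix in which $o_{1,n}$ is the only zero entry of the first row and the only zero entry of the last column. Perturb it slightly to make $o_{1,n}\ne0$. After normalization, each of the functions above is then $C^1$-close to $\sin mt$, as desired.

\medskip
(II) \emph{The propulsion.} Let $P(\tau)=\lambda\tau^m+\sum_{i\le m-2}u_i^*\tau^i$ be the Legendre polynomial of degree $m$. Recall that $|P|<1$ exactly on $(-1,1)$, that $P(\pm1)=\pm1$, and that $P'(\pm1)=m(m+1)/2$. For $u=(u_0,\ldots,u_{m-2})$ put
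$$P_u(\tau)=\lambda\tau^m+\sum_{i\le m-2}u_i\tau^i,\qquad\Gamma^0_i(u)=\int_{\{|P_u|<1\}}P_u(\tau)\tau^i\,d\tau\quad(0\le i\le m-2).$$
When $n=1$ there are no variables $u$, and the statements about them are void.

The map $\Gamma^0$ is smooth near $u^*$, and $\Gamma^0(u^*)=0$ by orthogonality. Differentiating both the integrand and the endpoints, we find that its Jacobian at $u^*$ is the symmetric matrix of the quadratic form
$$\int_{-1}^1w^2\,d\tau-\frac{2}{m(m+1)}\left(w(1)^2+w(-1)^2\right),\qquad\deg w\le m-2 .$$
Expand the even and odd parts of $w$ in Legendre polynomials. The sum of $2j+1$ over the $j\le m-2$ of either parity is at most $m(m-1)/2$. The Cauchy--Schwarz inequality therefore gives $w(1)^2+w(-1)^2\le\frac{m(m-1)}2\int_{-1}^1w^2$, and the form is positive definite.

Write the Jacobian as $T^T\mathrm{diag}(\delta_i)\,T$, with $T$ unit upper triangular and $\delta_i>0$. In the coordinates $y=T(u-u^*)$,
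$$\Gamma_i^0=\delta_iy_i+\sum_{j<i}T_{j,i}\delta_jy_j+O(|y|^2).$$
Let $\mathcal B=\{u:|y_i|\le\rho\eta^{m-i}\text{ for all }i\}$. Taking first $\eta$ and then $\rho$ small, we ensure that $\Gamma_i^0$ has the strict sign of $y_i$ on the two faces $|y_i|=\rho\eta^{m-i}$.

A dyadic decomposition shows that the nonincreasing function $h(z)=\sup_{s\ge z/2}(1+s)\psi(s)$ satisfies
\begin{equation}\label{eqh}
\int_0^\infty h(z)z^{1/m}dz<\infty,\qquad\text{and hence}\quad h(z)=o(z^{-1-1/m}).
\end{equation}
Take $p=p^0-\Lambda\chi$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1-\sigma]$, and vanishes on $[1,\infty)$. By \eqref{eqh}, the integrals
$$\Gamma_i(u)=\int_\R H(P_u)\tau^i\,d\tau\quad(0\le i\le m-1),\qquad\Gamma_*(u)=\int_\R H(P_u)P_u\,d\tau$$
converge and are continuous in $u$. As $\sigma\to0$ and $\Lambda\to\infty$, we have $\Gamma_i/\Lambda\to\Gamma_i^0$ for $i\le m-2$, and $\Gamma_*/\Lambda\to\int_{\{|P_u|<1\}}P_u^2$, uniformly on $\mathcal B$. Fix $\sigma$ and $\Lambda$ so that
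\begin{equation}\label{eqSigns}
\Gamma_*>0\text{ on }\mathcal B,\qquad y_i\Gamma_i>0\text{ on the faces }|y_i|=\rho\eta^{m-i}.
\end{equation}

\medskip
(III) \emph{One passage.} Let $\zeta^0=\sum_i\zeta_i^0b_i$ have $\zeta^0_{m-1}=0$ and $\zeta^0_m>0$. We describe it by $R=|\zeta^0|$ and $u$, where
$$\kappa_mR\eps^m=\lambda,\qquad u_i=\kappa_i\zeta_i^0\eps^i\quad(i\le m-2).$$
Assume that $u\in\mathcal B$. All error terms below refer to $R\to\infty$ and are uniform in $u$. Note that $\zeta^0/R=b_m+O(\eps^2)$.

Solve \eqref{eqReversed} on $[-\pi/2,2]$ with $\xi(-\pi/2)=U(-\pi/2)\zeta^0$. Put $v_k=\dot r_k$, $\ell_k=[U(t)\zeta^0]_k$, and $\zeta(t)=U(-t)\xi(t)$. Then
\begin{equation}\label{eqZeta}
\dot\zeta_i=-H(v_1)\varphi_i(t)-\sum_{k\ge2}H(v_k)[U(t)b_i]_k,\qquad\frac d{dt}|\zeta|^2=-2\sum_kH(v_k)v_k .
\end{equation}
Since $H$ is bounded, $v_k=\ell_k+O(1)$, and therefore $|H(v_k)|\le Ch(|\ell_k|)$.

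Let $k\ge2$, so that $m\ge3$. By (I), $|\{t:|\ell_k|\le z\}|\le Cz/R$ for all $z>0$. Hence $\int\omega(|\ell_k|)\,dt\le\int_0^4\omega(Rs/C)\,ds$ for every nonincreasing $\omega\ge0$. Apply this to $h$, and to a nonincreasing majorant of $(1+z)h(z)$ that is $o(z^{-1/m})$. We get
$$\int|H(v_k)|\,dt=O(\eps^m),\qquad\int|H(v_k)v_k|\,dt=o(\eps).$$

For the first agent, $\ell_1(\eps\tau)\to P_u(\tau)$ locally uniformly, and
$$|\tau|^m/C-C\le|\ell_1(\eps\tau)|\le C(1+|\tau|^m)\qquad\text{for }|\eps\tau|\le2 .$$
Thus $|H(v_1(\eps\tau))|\le Ch(|\tau|^m/C)$, and by \eqref{eqh} this bound is integrable against $1+|\tau|^m$. In particular, $\zeta(t)=\zeta^0+O(\eps)$, so $v_1(\eps\tau)\to P_u(\tau)$ as well. Dominated convergence in \eqref{eqZeta} now gives, uniformly for $t\in[1,2]$,
\begin{equation}\label{eqPassage}
\begin{gathered}
\zeta_i(t)=\zeta_i^0-\kappa_i\eps^{i+1}(\Gamma_i(u)+o(1))\quad(i\le m-2),\qquad\zeta_{m-1}(t)=O(\eps^m),\\
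|\zeta(t)|^2=R^2-2\eps(\Gamma_*(u)+o(1)).
\end{gathered}
\end{equation}

\medskip
(IV) \emph{The return map.} For $\theta=o(1)$, the $b_{m-1}$-coordinate of the vector $\zeta'=U(\theta)\zeta(\pi/2+\theta)$ equals
$$O(\eps^m)+\theta R\left(\langle Lb_m,b_{m-1}\rangle+o(1)\right).$$
It therefore vanishes for some $\theta=O(\eps^m/R)$. For this $\theta$, the rotation $U(\theta)$ preserves the norm and changes each coordinate by $O(\eps^m)$. Moreover, $\xi(\pi/2+\theta)=-U(-\pi/2)\zeta'$. The system is odd and autonomous, so we can restart from $\zeta'$.

Let $R'$, $\eps'$, and $y'$ be the parameters of $\zeta'$. By \eqref{eqPassage}, $\eps'/\eps=1+O(\eps^{2m+1})$. Since $T$ is unit upper triangular, we obtain
$$R'^2=R^2-2\eps(\Gamma_*(u)+o(1)),\qquad y_i'=y_i-\kappa_i^2\eps^{2i+1}(\Gamma_i(u)+o(1)).$$
The steps in $y$ tend to zero, and by \eqref{eqSigns} they point inward near each face of $\mathcal B$. Hence there is $R_1$ such that, for $R\ge R_1$, the new point again has $u'\in\mathcal B$, and $R^{2+1/m}$ drops by an amount between two positive constants. Each return takes time between $3$ and $4$.

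Start with $R=N$, where $N$ is large, and iterate until $R<R_1$. Reading this orbit backward, we obtain a solution of \eqref{eqGeneral} with $|\xi(0)|\le R_1+C$ and $|\xi(t)|^{2+1/m}\ge ct$ on $[0,T_N]$. Here $T_N\to\infty$, and $c>0$ does not depend on $N$. A limit point of the initial states gives the required solution.
\end{proof}

Combining Theorems \ref{thmMain} and \ref{thmSharp}, we obtain the following criterion.

\begin{corollary}\label{corIff}
Fix $n,d\ge1$, and let $p^0\in C^1[0,\infty)$ be positive and monotone for large $z$. The following are equivalent:
\begin{enumerate}
\item $\int^\infty p^0(z)z^{2n/(2n-1)}\,dz=\infty$.
\item System \eqref{eqGeneral} is ultimately bounded for every symmetric positive semidefinite $A$ and all $p_1,\ldots,p_n$ that agree with $p^0$ for large $z$.
\end{enumerate}
\end{corollary}

\section{Directed Coupling}\label{secDirected}

We now consider the system
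\begin{equation}\label{eqNetwork}
\ddot r_k=-F_k(\dot r_k)+q_k,\qquad q_k=\sum_lw_{k,l}(r_l-r_k),
\end{equation}
where $w_{k,l}\ge0$, $\sum_lw_{k,l}\le D$, and $D>0$. No symmetry or connectivity is assumed. We say that $k$ \emph{listens to} $l$ if $w_{k,l}>0$. The diagonal weights do not affect the system, so we may assume that $\sum_lw_{k,l}=D$. Then \eqref{eqNetwork} is \eqref{eqGeneral} with $A=D\,\mathrm{Id}-\{w_{k,l}\}$, and $q=-Ar$. With $x=\dot r$, it becomes
\begin{equation}\label{eqXQ}
\dot x_k=q_k-F_k(x_k),\qquad\dot q_k=\sum_lw_{k,l}x_l-Dx_k,\qquad q\in\mathrm{Ran}\,A .
\end{equation}
In both theorems below, $F_k(x)\cdot x$ is bounded from below, so solutions exist for all $t\ge0$. A bound on $q$ is a bound on the distance from $r$ to $\ker A$. If some agent is heard, directly or indirectly, by all the others, then $\ker A$ consists of the constant vectors, and we obtain a bound on the diameter of the swarm.

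\begin{theorem}\label{thmDirected}
If $\liminf_{z\to\infty}f_k'(z)>\sqrt{2D}$ for every $k$, then System \eqref{eqNetwork} is ultimately bounded.
\end{theorem}

\begin{proof}
(I) Rescaling time, we may take $D=1$. Fix $\gamma$ with $\sqrt2<\gamma<\liminf f_k'$ for all $k$. Modify $f_k$ on a bounded interval to get an odd $C^1$ function $\tilde f_k$ with $\tilde f_k'\ge\gamma$ everywhere. Put $\Phi_k(x)=\int_0^{|x|}\tilde f_k$ and $\tilde F_k=\nabla\Phi_k$. Then $\nabla\tilde F_k\ge\gamma\,\mathrm{Id}$, and $b_k=\tilde F_k-F_k$ has compact support. Define
$$\eta_k=q_k-\tilde F_k(x_k),\qquad V_k=x_k\cdot q_k-\Phi_k(x_k)+\frac{|\eta_k|^2}{\sqrt2}.$$
We have $V_k\ge\frac\gamma2|x_k|^2+x_k\cdot\eta_k+|\eta_k|^2/\sqrt2$, and the right-hand side is positive definite. Put $u_k=\sum_lw_{k,l}x_l$. Using $\dot x_k=\eta_k+b_k$ and $\dot q_k=u_k-x_k$, we find
$$\dot V_k=\tfrac12\left(|u_k|^2-|x_k|^2\right)-\tfrac12|\dot q_k|^2+\sqrt2\,\eta_k\cdot\dot q_k+\eta_k\cdot(\mathrm{Id}-\sqrt2\,\nabla\tilde F_k)(\eta_k+b_k).$$
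The terms containing $b_k$ are at most $C|\eta_k|$. The form $-\frac12|\dot q|^2+\sqrt2\,\eta\cdot\dot q-(\sqrt2\gamma-1)|\eta|^2$ is negative definite because $\gamma>\sqrt2$. By Jensen's inequality, there is therefore $\eps>0$ such that
\begin{equation}\label{eqStorage}
\dot V_k\le\tfrac12\Big(\sum_lw_{k,l}|x_l|^2-|x_k|^2\Big)-\eps\left(|\eta_k|^2+|\dot q_k|^2\right)+C .
\end{equation}

(II) Order the strongly connected components of the network so that each listens only to itself and to earlier ones. We argue by induction. Let $I$ be a component, let $\theta$ be the Perron root of $\{w_{k,l}\}_{k,l\in I}$, and let $\pi$ be a positive left Perron vector with $\sum_I\pi_k=1$. Put $V=\sum_I\pi_kV_k$.

If $I$ listens to an earlier component, then $\theta<1$. The earlier velocities are ultimately bounded, so for large $t$ Inequality \eqref{eqStorage} gives
$$\dot V\le C-\sum_I\pi_k\left(\tfrac{1-\theta}2|x_k|^2+\eps|\eta_k|^2\right).$$
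Otherwise $\theta=1$, $\sum_I\pi_kq_k=0$, and
$$\dot V\le C-\eps\sum_I\pi_k\left(|\eta_k|^2+|\dot q_k|^2\right).$$
A bound on this last sum also bounds the velocities in $I$. Indeed, by irreducibility it gives $x_k=\bar x+O(1)$, where $\bar x=\sum_I\pi_kx_k$. It also gives $\sum_I\pi_k\tilde F_k(x_k)=O(1)$. But $\tilde F_k(x_k)\cdot\bar x\ge\gamma|\bar x|^2/2$ when $|\bar x|$ is large, so $\bar x$ is bounded.

In both cases $\dot V\le-1$ outside a fixed compact set. Since $V$ is proper, $(x_k,q_k)_{k\in I}$ is ultimately bounded.
\end{proof}

For bounds that do not depend on the network, we use the condition
\begin{equation}\label{eqChord}
f_k(R)-f_k(s)\ge\gamma(R-s)\qquad\text{for all }k,\ \ R\ge R_0,\ \ |s|\le R .
\end{equation}
It holds for some $R_0>0$ whenever $\liminf f_k'>\gamma$ for all $k$.

\begin{theorem}\label{thmUniform}
Suppose that \eqref{eqChord} holds with $\gamma=2\sqrt D$ and some $R_0>0$. Then for every $n$, every $d$, and every network, each solution of \eqref{eqNetwork} satisfies, as $t\to\infty$,
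$$\limsup|\dot r_k|\le R_0,\quad\limsup|q_k|\le f_k(R_0),\quad\limsup|\ddot r_k|\le2f_k(R_0)-2\sqrt D\,R_0 .$$
\end{theorem}

\begin{proof}
(I) Put $\alpha=\sqrt D$, $g_k(s)=f_k(s)-\alpha s$, $G_k(x)=F_k(x)-\alpha x$, and $y_k=q_k-\alpha x_k$. Then \eqref{eqXQ} reads
$$\dot x_k=y_k-G_k(x_k),\qquad\dot y_k=\sum_lw_{k,l}x_l-Dx_k-\alpha y_k+\alpha G_k(x_k).$$
For $R\ge R_0$, $|x|\le R$, and any unit vector $e$, we have
\begin{equation}\label{eqVectorChord}
\alpha(R-e\cdot x)\le g_k(R)-e\cdot G_k(x)\le C_R(R-e\cdot x).
\end{equation}
Indeed, for fixed $|x|$ all three expressions are affine in $e\cdot x\in[-|x|,|x|]$. At the endpoints, the inequalities follow from \eqref{eqChord} and the local Lipschitz continuity of $g_k$.

Let $\mathcal K_R=\{|x_k|\le R,\ |y_k|\le g_k(R)\text{ for all }k\}$. For a unit vector $e$, put $a_k=R-e\cdot x_k$ and $b_k=g_k(R)-e\cdot y_k$. These quantities are nonnegative on $\mathcal K_R$. There, \eqref{eqVectorChord} and $\alpha^2=D$ give
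\begin{equation}\label{eqCoop}
\dot a_k\ge b_k-C_Ra_k,\qquad\dot b_k\ge\sum_lw_{k,l}a_l-\alpha b_k .
\end{equation}
So the vector field never points out of the convex set $\mathcal K_R$, and this set is forward invariant by Nagumo's theorem.

\medskip
(II) On $[R_0,\infty)$, each $g_k$ is positive and increases strictly to infinity. Hence the function $\rho(x,y)=\min\{R\ge R_0:(x,y)\in\mathcal K_R\}$ is continuous and proper, and it does not increase along solutions. Suppose that its limit along some solution is $R>R_0$. The $\omega$-limit set then contains a complete orbit on which $\rho\equiv R$ and $q\in\mathrm{Ran}\,A$. For this orbit and a suitable $e$, some $a_k(0)$ or $b_k(0)$ is zero.

By \eqref{eqCoop}, if $a_k(0)=0$, then $a_k$ and $b_k$ vanish for all $t\le0$. Likewise, if $b_k(0)=0$, then $a_l$ vanishes for all $t\le0$ whenever $w_{k,l}>0$. Thus the set $I=\{k:a_k(0)=0\}$ is nonempty, its agents listen only to agents in $I$, and
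$$e\cdot q_k(0)=g_k(R)+\alpha R=f_k(R)>0\qquad(k\in I).$$
Write $q(0)=-Ar$ and choose $k\in I$ that maximizes $e\cdot r_k$. Then $e\cdot q_k(0)\le0$, a contradiction. Therefore $\rho\to R_0$. It remains to note that on $\mathcal K_R$ we have $|q_k|\le f_k(R)$ and, by \eqref{eqVectorChord}, $|\dot x_k|\le2g_k(R)$.
\end{proof}

\begin{corollary}\label{corParabolic}
If $p_k(z)=z^2-1$, then on every network
$$\limsup_{t\to\infty}|\dot r_k|\le\sqrt{\tfrac43\big(1+2\sqrt D\big)} .$$
In particular, for all $n$ and $d$, every solution of \eqref{eqParabolic} satisfies
$$\limsup|\dot r_k|\le2,\qquad\limsup|r_k-\bar r|\le6,\qquad\limsup|\ddot r_k|\le8 .$$
\end{corollary}

\begin{proof}
The difference quotient in \eqref{eqChord} equals $R^2+Rs+s^2-1\ge\frac34R^2-1$. For \eqref{eqParabolic} we have $D=1$, $R_0=2$, and $q_k=\bar r-r_k$.
\end{proof}

\begin{remark}
(1) For $d\ge2$ and every $D$, the first bound is optimal up to a factor smaller than $1.38$. Take the directed cycle $w_{k,k+1}=D$ with $n\ge3$, and let $\theta=2\pi/n$. In the complex plane it has a rotating solution $r_k=\rho e^{i(\omega t+k\theta)}$ with $\omega^2=D(1-\cos\theta)$ and $|\dot r_k|^2=1+\sqrt{D(1+\cos\theta)}$. The latter tends to $1+\sqrt{2D}$ as $n\to\infty$.

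(2) No bound independent of $n$ holds for general symmetric $A$, even for orthogonal projections. Let $n=N^4+1$, $v=(N,1,\ldots,1)$, $A=\mathrm{Id}-vv^T/|v|^2$, and $p_k(z)=z^2-1$. If $s^2=(N^2+N^4)/(2N^4)$, then $F(sv)\perp v$. Hence there is a uniform motion with $\dot r=sv$, and its first agent has speed greater than $N/\sqrt2$.
\end{remark}

\begin{proposition}\label{propOptimal}
The constants $\sqrt{2D}$ and $2\sqrt D$ cannot be lowered.
\begin{enumerate}
\item Let $0<\gamma<\sqrt{2D}$, $d\ge2$, and $p_k(z)=\gamma$ for large $z$. On a long enough directed cycle, \eqref{eqNetwork} has a solution whose speeds grow exponentially.
\item Let $D=1$ and $0<\gamma<2$. For every $M$ there are a network and smooth $p_k$ satisfying \eqref{eqChord} with $R_0=2$, such that some solution has $\limsup|\dot r_n|>M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\theta=2\pi/n$. For large $n$ we have $\gamma^2<D(1+\cos\theta)$, and then the equation $\mu^2+\gamma\mu+D(1-e^{i\theta})=0$ has a root with $\mathrm{Re}\,\mu>0$. Take $r_k=Ce^{\mu t+ik\theta}$ with $C$ large.

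(2) We take $d=1$ and build a chain of followers that accumulates overshoots. A follower with input velocity $u(t)$ obeys
\begin{equation}\label{eqFollower}
\dot x=q-f(x),\qquad\dot q=u-x,
\end{equation}
and its output $x$ is the input of the next follower. At first we use \emph{ideal} followers. These start from $x=q=0$, and $f$ is an odd increasing graph with slopes $\gamma$ or $2$ and with vertical segments. On a vertical segment, $f(x)$ may take any value in the segment.

\medskip
(I) \emph{One follower.} Let $S$ solve $\ddot S+\gamma\dot S+S=1$ with $S(0)=\dot S(0)=0$. Since $\gamma<2$, it first reaches $1$ at a finite time $\tau$, with $\dot S>0$ on $(0,\tau]$. Put $\sigma=\dot S(\tau)$. Fix $c>1$ close to $1$. Say that $u\in\mathcal U(t_0,T)$ if
$$u\ge0\text{ on }[0,t_0],\qquad1\le u\le c\text{ on }[t_0,\infty),\qquad u=c\text{ on }(t_0,t_0+T).$$
We claim that a suitable ideal follower turns such an input into an output in $\mathcal U(t_1,T+1)$, with $t_1\le t_0+\tau+1$.

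Let $f(0)=[-K,K]$, where $K=\int_0^{t_0}u$. Give $f$ slope $\gamma$ on $(0,1)$, slope $2$ beyond $1$, and a sufficiently long vertical segment at $c$. The follower rests until $t_0$. It then solves $\ddot x+\gamma\dot x+x=u$ with zero data, so $x(t)\ge S(t-t_0)$ and $x(t)-S(t-t_0)=O(c-1)$ in $C^1$. It thus reaches $1$ by time $t_0+\tau$, with $\dot x\ge3\sigma/4$ if $c$ is close to $1$. While $1\le x\le c$, we have $\frac d{dt}(\dot x+2x)\ge-(c-1)$. So, for $c$ close to $1$, it reaches $c$ at a time $t_1\le t_0+\tau+1$, with $\dot x\ge\sigma/2$.

Now $q-f(c-)\ge\sigma/2$, and $x$ stays at $c$ until the time $t_2\le\infty$ at which $q$ has fallen to $f(c-)$. Meanwhile $\dot q=u-c\ge-(c-1)$, and $\dot q=0$ before $t_0+T$. Hence
$$t_2-t_1\ge T-\tau-1+\frac\sigma{2(c-1)}\ge T+1$$
for $c$ close to $1$. For $t\ge t_2$, the motion is given by
$$c-x(t)=\int_{t_2}^t(t-s)e^{-(t-s)}(c-u(s))\,ds\in[0,c-1].$$
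This proves the claim, with $c$ depending only on $\gamma$.

\medskip
(II) \emph{The chain.} Say that a signal has a \emph{plateau} of height $a$ and length $T$ if it is nonnegative up to some time and then equals $a$ for a time $T$. Scaling $x$, $q$, and $u$ by a common factor preserves slopes, and the output at a given time depends only on the earlier input. So, by (I), a chain of $N$ ideal followers turns a plateau of height $a$ and length $N(\tau+2)$ into one of height $ca$ and length $N$. Iterating, for any $a>0$ we get a finite ideal chain that turns the constant input $a$ into an output exceeding $M+1$ at some time $T_*$.

Mollify each graph at scale $\delta$. The resulting functions $f^\delta$ are odd, smooth, and globally Lipschitz, with $(f^\delta)'\ge\gamma$. They satisfy $(f^\delta(x')-f(x))(x'-x)\ge-C\delta$ for bounded $x$. The differences between the smooth and the ideal followers therefore obey
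$$\tfrac12\tfrac d{dt}\left(|\Delta x|^2+|\Delta q|^2\right)\le C\delta+|\Delta q||\Delta u| .$$
Fix $\delta$ so small that the smooth chain still exceeds $M$ at time $T_*$. This persists under small changes of the initial state and small $L^1$ changes of the input.

The smooth chain also forgets its past. Indeed, $f^\delta(x)/x$ lies between two positive constants, so $x^2+q^2-\eps xq$, with $\eps$ small, is a strict Lyapunov function for \eqref{eqFollower} with $u=0$. Consequently the state $X$ of the chain satisfies, for some $\nu>0$,
\begin{equation}\label{eqISS}
|X(t)|\le Ce^{-\nu t}|X(0)|+C\int_0^te^{-\nu(t-s)}|u(s)|\,ds .
\end{equation}

(III) \emph{A recurrent input.} Take two agents with $f(s)=\Lambda(s^3-s)$, $\Lambda\ge1$, that listen to each other with weight $1/2$ and move with $r_2=-r_1$. Then $v=\dot r_1$ solves the van der Pol system
$$\dot v=\Lambda(w-v^3+v),\qquad\dot w=-v/\Lambda .$$
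As $\Lambda\to\infty$, its limit cycle converges to the hysteresis loop of the cubic $w=v^3-v$, whose upward jump runs from $v=-1/\sqrt3$ to $v=2/\sqrt3$; see \cite{Grasman}. Measure time from an upward zero crossing of $v$ on the cycle. On bounded time intervals $w$ is asymptotically constant, and the interior of the jump is crossed at a speed of order $\Lambda$. So $v(t)$ tends boundedly to $-1/\sqrt3$ for $t<0$, and to $2/\sqrt3$ for $t>0$.

Add a third agent with $f(s)=s^3-s$ that listens to nobody and has velocity $1$. Let the first follower listen to agents $1$ and $3$ with weights $\theta$ and $1-\theta$, where $1-\theta=\theta/\sqrt3$. Its input is periodic. As $\Lambda\to\infty$, the input tends boundedly to $0$ before each crossing and to $a=\sqrt3\,\theta$ after it. Use the chain from (II) for this $a$. By \eqref{eqISS}, for large $\Lambda$ the chain is as close to rest as we wish at all late crossings. The last follower therefore exceeds a fixed speed greater than $M$ once in every late period. All the agents satisfy \eqref{eqChord} with $R_0=2$.
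\end{proof}

\begin{remark}
Three points are left open. Theorem \ref{thmSharp} requires a monotone majorant of the friction. Theorem \ref{thmDirected} does not decide the case $\liminf f_k'=\sqrt{2D}$. Finally, the agents in Proposition \ref{propOptimal}(2) are not identical, and we do not know the threshold for bounds independent of $n$ when all agents share one friction law.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMK} C. Baesens and R. S. MacKay, \emph{A novel preserved partial order for cooperative networks of units with overdamped second order dynamics, and application to tilted Frenkel--Kontorova chains}, Nonlinearity \textbf{17} (2004), 567--580.

\bibitem{BDP} A. Boscaggin, W. Dambrosio, and D. Papini, \emph{Unbounded solutions to systems of differential equations at resonance}, arXiv:2007.00546.

\bibitem{BM} R. K. Brayton and J. K. Moser, \emph{A theory of nonlinear networks. I}, Quart. Appl. Math. \textbf{22} (1964), 1--33.

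\bibitem{CCS} K. N. Chueh, C. C. Conley, and J. A. Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. \textbf{26} (1977), 373--392.

\bibitem{Grasman} J. Grasman, \emph{Asymptotic Methods for Relaxation Oscillations and Applications}, Springer, New York, 1987.

\bibitem{Haraux} A. Haraux, \emph{On the ultimate energy bound of solutions to some forced second order evolution equations with a general nonlinear damping operator}, arXiv:1708.07639.

\bibitem{KMP} C. Kolon, C. Medynets, and I. Popovici, \emph{On the stability of rotating states in second-order self-propelled multi-particle systems}, arXiv:2105.11419.

\bibitem{MP} C. Medynets and I. Popovici, \emph{On spatial cohesiveness of second-order self-propelled swarming systems}, arXiv:2110.06344.

\bibitem{Nazarov} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. \textbf{5} (1994), 663--717.

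\bibitem{PC} S. Parsegov and P. Chebotarev, \emph{Second-order agents on ring digraphs}, arXiv:1811.09306.

\bibitem{Popovici} I. Popovici, \emph{Stability of translating states for self-propelled swarms with quadratic potential}, arXiv:2309.01877.

\bibitem{YCC} W. Yu, G. Chen, and M. Cao, \emph{Some necessary and sufficient conditions for second-order consensus in multi-agent dynamical systems}, Automatica \textbf{46} (2010), 1089--1095.

\end{thebibliography}

\end{document}
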